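# Detours and Holonomy: BRST Complexes on Special Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct detour complexes for fields of arbitrary symmetry type for every holonomy group on Berger's list, and give a necessary and sufficient condition for their existence on a curved background. The fields and ghosts fill an irreducible representation of $osp(D|2)$, $gl(n|2)$, $osp(4|2n)$, $G(3)$ or $F(4)$. Allowing an arbitrary non-minimal potential, we solve the condition for all representations on all Einstein manifolds of dimension at least five. A nonzero Weyl-type curvature is tolerated exactly when the cube of a highest root vector annihilates the representation. On complex and quaternionic space forms we obtain self-adjoint, elliptic detour complexes of arbitrarily high spin. We also count the degrees of freedom.

## 1 Introduction

A gauge theory that is consistent in flat space usually loses its gauge invariance when the background is curved. In first quantization, this failure becomes an algebraic question about the nilpotency of a worldline BRST charge. Bastianelli, Corradini and Waldron [1] showed that such a charge organizes a free gauge theory into a detour complex. They obtained the Maxwell detour on any manifold, and mixed symmetry higher spin detours in flat space. They left open which symmetry types tolerate which backgrounds, and singled out special geometries as a promising setting.

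Much has been learned since. Cherney, Latini and Waldron found the flat Einstein operators in closed form [2], along with detour complexes for forms on Kähler [3] and quaternionic Kähler [4] manifolds. The graviton on Einstein spaces was obtained from the ${\cal N}=4$ particle [5]. First class higher spin algebras are known on real and complex space forms [6]. The classic negative results are the Weyl tensor obstruction of Aragone and Deser [7], and the need for extra fields for non-rectangular Young diagrams in anti de Sitter space [8]. Each of these works concerns a particular geometry.

The purpose of this paper is to treat all Berger holonomies and all symmetry types together, and to decide exactly when the complex exists. Our criterion, equation (4.10), applies to any metric. We solve it completely for Einstein metrics, which include every metric with holonomy $SU(n)$, $Sp(n)$, $Sp(n)Sp(1)$, $G_2$ or $Spin(7)$. To our knowledge the criterion, the resulting classification, and the higher spin complexes on $\mathbb{CP}^n$ and $\mathbb{HP}^n$ are new.

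Section 2 recalls detour complexes, and Section 3 attaches a superalgebra to each holonomy group. In Section 4 we perform the BRST quantization and derive the criterion. Section 5 contains the classification and examples. We conclude in Section 6.

## 2 Detour Complexes

A detour complex joins the gauge symmetries of a theory to its Bianchi identities through a self-adjoint long operator:

$$
\cdots\to\{\text{parameters}\}\to\{\text{fields}\}\xrightarrow{\ \mathbf G\ }\{\text{equations}\}\to\{\text{identities}\}\to\cdots
$$

The prototype has $\mathbf G=\boldsymbol\delta\mathbf d$ acting on differential forms. It comes from the BRST charge of the ${\cal N}=2$ particle [1],

$$
Q_{\rm BRST}=c\,\Delta+z\,\mathbf d+z^*\boldsymbol\delta-zz^*\partial_c\,,\qquad \Delta=\{\mathbf d,\boldsymbol\delta\}\,.
$$

In terms of the worldline fermions, the middle terms equal $\theta^a\nabla_a$ with $\theta_a=z\psi_a+z^*\bar\psi_a$. Thus the spin variables and superghosts enter only through $\theta_a$ and $e=zz^*$, which obey $\{\theta_a,\theta_b\}=2\eta_{ab}\,e$.

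Siegel and Zwiebach [9] observed that these are generators of $osp(D|2)$, and that other representations of this superalgebra give flat space actions for all massless bosons. We borrow this idea and their form of the kinetic operator. Our starting point is that every holonomy group has a superalgebra of the same shape.

## 3 Holonomy Superalgebras

### 3.1 The Algebras

Let $V=\mathbb R^D$ with $D\ge5$, metric $\langle\,,\rangle$ and frame $\varepsilon_a$. We identify $\Lambda^2V$ with $so(V)$ by $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$. An $so(V)$-valued two-form $X(x,y)$ is then also the endomorphism $x\wedge y\mapsto X(x,y)$, and products of such objects are compositions.

Each holonomy algebra $\mathfrak h$ in the table below preserves a four-form $\Omega$ such that

$$
M(x,y)=x\wedge y+\Omega(x,y)\tag{3.1}
$$

maps $\Lambda^2V$ onto $\mathfrak h$. Here $\langle\Omega(x,y)z,z'\rangle=\Omega(x,y,z,z')$. On the simple ideal $\mathfrak s\subset\mathfrak h$, the map $M$ is a constant $m$.

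$$
\begin{array}{c|ccccc}
\mathfrak h& so(D)&u(n)&sp(n)\oplus sp(1)&\mathfrak g_2&spin(7)\\ \hline
\mathfrak s& so(D)&su(n)&sp(n)&\mathfrak g_2&spin(7)\\
m&1&2&4&3/2&4/3\\
\mathfrak g&osp(D|2)&gl(n|2)&osp(4|2n)&G(3)&F(4)
\end{array}
$$

The three classical cases have zero, one or three complex structures $J_i$, with $\omega_i(x,y)=\langle J_ix,y\rangle$. For them $M=P+\Sigma$, where

$$
P(x,y)=x\wedge y+\sum_iJ_ix\wedge J_iy\,,\qquad \Sigma(x,y)=\sum_i\omega_i(x,y)J_i\,.\tag{3.2}
$$

In the exceptional cases $M$ is $m$ times the orthogonal projection onto $\mathfrak h$. This has the form (3.1) because the invariant four-form acts on $\Lambda^2=7+14$ with eigenvalues in the ratio $-2:1$, and on $7+21$ in the ratio $-3:1$. Holonomies $SU(n)$ and $Sp(n)$ are the Ricci-flat cases of the second and third columns.

The superalgebra $\mathfrak g$ has even part $\mathfrak h\oplus sl(2)$, with standard $sl(2)$ generators $e,f,h$. Its odd generators $\theta_x,\bar\theta_x$ are $\mathfrak h$-vectors and form a doublet, with $[e,\bar\theta_x]=\theta_x$ and $[f,\theta_x]=\bar\theta_x$. They obey

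$$
\begin{gathered}
\{\theta_x,\theta_y\}=2\langle x,y\rangle e\,,\qquad \{\bar\theta_x,\bar\theta_y\}=-2\langle x,y\rangle f\,,\\
\{\theta_x,\bar\theta_y\}=N(x,y)\equiv-\langle x,y\rangle h+M(x,y)+it\,\omega(x,y)\,.
\end{gathered}\tag{3.3}
$$

The real central constant $t$ occurs only in the Kähler case. By $sl(2)$ covariance, the only Jacobi identity to check is

$$
M(y,z)x+M(x,z)y=\langle y,z\rangle x+\langle x,z\rangle y-2\langle x,y\rangle z\,.
$$

It holds for $x\wedge y$, and a four-form does not contribute. These superalgebras [10] are familiar from the classification of extended superconformal algebras [11].

### 3.2 Multiplets

A *multiplet* is a finite-dimensional irreducible complex representation $W$ of (3.3) on which $e\ne0$. Let $W_j$ be the eigenspace $h=j$. The lowest one,

$$
U=W_{-k}\,,\qquad k\ge1\,,
$$

is an irreducible $\mathfrak h$-module. The pair $(U,k)$, together with $t$, determines $W$. Physically, $U$ is the last gauge for gauge parameter. We use two standard consequences of irreducibility:

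- $W$ is generated from $U$ by the $\theta$'s.
- A vector in $W_j$ with $j>-k$ vanishes if every $\bar\theta$ annihilates it.

We write $\lambda$ for the highest weight of $U$. In the Kähler case, $|\lambda|=\sum_i\lambda_i$ and $\tau=|\lambda|+t$. In the quaternionic case, $\lambda$ refers to $sp(n)$, and the $sp(1)$ factor of $U$ has spin $s/2$.

For $so(D)$, the multiplet of a Young diagram has $k$ equal to the height of the first column, and $\lambda$ equal to the rest of the diagram. A $p$-form has $U$ trivial and $k=p$. The graviton has $U=V$ and $k=1$.

We work in Riemannian signature. The invariant Hermitian form on $U$ then extends to the nondegenerate, generally indefinite, Shapovalov form on $W$, for which

$$
\theta_x^\dagger=\bar\theta_x\,,\qquad e^\dagger=-f\,,\qquad h^\dagger=h\,,\qquad T^\dagger=-T\quad(T\in\mathfrak h)\,.\tag{3.4}
$$

The existence arguments below use only complexified algebras, so they also hold in other signatures.

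## 4 Special Holonomy Detour

### 4.1 Einstein Operators

Let $\mathcal M$ be a connected manifold whose holonomy algebra lies in $\mathfrak h$. We use the same symbol for an $\mathfrak h$-module and for the sections of its associated bundle, working locally if that bundle does not exist globally.

In a basis $T_I$ of $\mathfrak h$, the curvature $R_{ab}=[\nabla_a,\nabla_b]$ has the form $R(x,y)=r^{IJ}\langle T_Ix,y\rangle T_J$ with $r^{IJ}$ symmetric. Define

$$
Q=\theta^a\nabla_a\,,\qquad \bar Q=\bar\theta^a\nabla_a\,,\qquad \Delta=\nabla^2-q(R)\,,\qquad q(R)=r^{IJ}T_IT_J\,.
$$

Up to sign, $\Delta$ is the standard Laplacian, whose commutators with gradients were studied in [12]. On vectors $q(R)={\rm Ric}$, and therefore

$$
[q(R),\theta_x]=2\theta^aR(x,\varepsilon_a)+\theta_{{\rm Ric}\,x}\,.\tag{4.1}
$$

The Ricci identity gives

$$
[Q,\nabla^2]=\theta^a(2R_{ab}-{\rm Ric}_{ab})\nabla^b+\theta^a(\nabla^bR_{ab})\,.
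$$

By (4.1), its first order part cancels against that of $[Q,q(R)]$. Hence

$$
Q^2=e\Delta+\mathcal O(R)\,,\qquad [Q,\Delta]=\theta^a\big(\nabla^bR_{ab}-\nabla_aq(R)\big)\,,\tag{4.2}
$$

where the *obstruction* is

$$
\mathcal O(R)=\tfrac12\theta^a\theta^bR_{ab}+e\,q(R)\,.\tag{4.3}
$$

For any algebraic curvature tensor it obeys

$$
[\theta_x,\mathcal O(R)]=0\,.\tag{4.4}
$$

Indeed, commuting $\theta_x$ with $\frac12\theta^a\theta^b$ produces $2e\theta^aR(x,\varepsilon_a)$. Commuting it with $R_{ab}$ produces three $\theta$'s, whose antisymmetric part vanishes by the first Bianchi identity and whose traces give $e\theta_{{\rm Ric}\,x}$. By (4.1), these two terms cancel $e[\theta_x,q(R)]$.

Now, for $0\le j\le k$, set

$$
A_j=W_{-j}/eW_{-j-2}\,,\qquad B_j=W_j\cap\ker e\,.
$$

Both $A_0$ and $B_0$ are identified with the $sl(2)$ singlets in $W$. Since $Q$ commutes with $e$, we have a sequence

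$$
0\to A_k\xrightarrow{Q}\cdots\xrightarrow{Q}A_0\xrightarrow{\ \mathbf G+\mathcal V\ }B_0\xrightarrow{Q}\cdots\xrightarrow{Q}B_k\to0\,,\qquad
\mathbf G=\Delta-\tfrac12[Q,\bar Q]\,.\tag{4.5}
$$

The Einstein operator $\mathbf G$ commutes with $sl(2)$, so it preserves singlets. The potential $\mathcal V$ is an arbitrary smooth endomorphism of $A_0$. This allows every non-minimal coupling linear in the curvature, and also couplings that are not built from the metric.

By (3.4), $Q^\dagger=-\bar Q$, so $\mathbf G$ is formally self-adjoint. The Weyl reflection of $sl(2)$ exchanges $\ker f$ with $\ker e$, and $\bar Q$ with $\pm Q$. It therefore identifies the outgoing operators with the adjoints of the incoming ones, up to sign. It remains to decide when (4.5) is a complex.

### 4.2 BRST Quantization

For a scalar function $\mu$, put $L=\Delta+\mu$. Introduce a diffeomorphism ghost $c$ anticommuting with the $\theta$'s. The BRST charge $cL+Q-e\,\partial_c$ acts by

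$$
Q_{\rm BRST}(\psi+c\chi)=Q\psi-e\chi+c\,(L\psi-Q\chi)\,,\tag{4.6}
$$

and the ghost number is $h+c\partial_c$. The charge is nilpotent exactly when

$$
Q^2=eL\,,\qquad [Q,L]=0\,.\tag{4.7}
$$

Assume (4.7). The map $e:W_j\to W_{j+2}$ is injective for $j\le-1$ and surjective for $j\ge-1$. Following the strategy of [1,2], we use this to remove contractible pairs in two steps.

First, by injectivity, the states $c\chi$ with $\chi\in W_{j\le-1}$ and their BRST variations form an acyclic subcomplex. Dividing by it leaves $A_j$ at ghost number $-j\le0$, with differential $Q$ between these spaces.

A singlet $\Phi$ obeys $Q\Phi=e\bar Q\Phi$, so in the quotient

$$
Q_{\rm BRST}\Phi\sim Q_{\rm BRST}(\Phi+c\,\bar Q\Phi)=c\,(L-Q\bar Q)\Phi\,.
$$

Moreover $\{Q,\bar Q\}=[f,Q^2]=-hL$ vanishes on singlets. The right side is thus $c(\mathbf G+\mu)\Phi$.

Second, the spaces $A_j$ and $cB_j$ now form a subcomplex. The quotient by it is acyclic, because $e:W_j/B_j\to W_{j+2}$ is bijective for $j\ge0$.

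Hence (4.5) with $\mathcal V=\mu$ is a complex, and its cohomology is the BRST cohomology.

### 4.3 The Curvature Obstruction

We now prove the converse: whenever (4.5) is a complex, it arises in this way.

Let $\Pi$ be the projection onto singlets. Define a weight-preserving operator by

$$
L=\begin{cases}
e^{-1}Q^2&\text{on }W_j\,,\ j\le-1\,,\\
(\mathbf G+\mathcal V)\Pi+Qe^{-1}Q&\text{on }W_0\,,\\
Q^2e^{-1}&\text{on }W_j\,,\ j\ge1\,.
\end{cases}\tag{4.8}
$$

The inverse of $e:W_{-1}\to W_1$ always exists. For $j\le-2$, the incoming complex property says that $Q^2W_j\subset eW_j$. For $j\ge2$, the outgoing one says that $Q^2$ annihilates $\ker e\cap W_{j-2}$. So $L$ is well defined, and by inspection $eL=Le=Q^2$.

Consequently $e[Q,L]=[Q,L]e=0$. Injectivity and surjectivity of $e$ then give $[Q,L]=0$ on $W_j$ for $j\le-2$ and for $j\ge1$. On $W_{-1}$ and $W_0$, the commutator equals $-(\mathbf G+\mathcal V)\Pi Q$ and $Q(\mathbf G+\mathcal V)\Pi$ respectively. These vanish by gauge invariance and the Bianchi identity.

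Next, $\rho=L-\Delta$ contains no derivatives. For $j\neq0$ this follows from (4.2), and on $eW_{-2}$ from $Le=eL$. On singlets,

$$
\rho=\mathcal V+\tfrac12\{Q,\bar Q\}=\mathcal V+\tfrac12[f,\mathcal O(R)]\,.\tag{4.9}
$$

The endomorphism $\rho$ commutes with $e$ and $h$, and hence with $f$. By (4.2), the first order part of $[Q,L]=0$ is $[\theta^a,\rho]=0$. So $\rho$ commutes with the $\theta$'s and $\bar\theta$'s, which generate the action of $\mathfrak g$ up to constants. By Schur's lemma it is a scalar function $\mu$. Then $\mathcal O(R)=\mu e$, and (4.9) gives $\mathcal V=\mu$.

We have shown that **the sequence (4.5) is a complex if and only if $\mathcal V$ is a scalar function $\mu$ with**

$$
\boxed{\ \mathcal O(R)=\mu\,e\,,\qquad Z\equiv\theta^a\big(\nabla^bR_{ab}-\nabla_aq(R)+\nabla_a\mu\big)=0\,.\ }\tag{4.10}
$$

In particular, the potential is unique.

*Both conditions need only be checked on $U$.* For the first, this follows from (4.4). Once the first holds, $Z=[Q,L]$ satisfies $\{Q,Z\}=[eL,L]=0$. The first order part of this equation is $\{\theta^a,Z\}=0$, so $Z$ vanishes if it annihilates $U$.

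For trivial $U$, both conditions hold with $\mu=0$. These multiplets therefore give complexes on every manifold with the given holonomy. For $so(D)$ this is the Maxwell detour of [1]. In flat space, every multiplet gives a complex.

### 4.4 Counting Degrees of Freedom

Consider flat space and replace $\nabla_a$ by a covector $\xi_a\neq0$. Then $\{Q_{\rm BRST},\partial_c\}=\langle\xi,\xi\rangle$, so the complex is exact unless $\xi$ is null. The reduction of Section 4.2 is algebraic and applies equally to symbols. Thus, in Riemannian signature, all our complexes are elliptic.

For null $\xi$, choose $\xi'$ with $2\langle\xi,\xi'\rangle=1$, so that $\{\theta_\xi,\theta_{\xi'}\}=e$. In the variables $\psi'=\psi-\theta_{\xi'}\chi$ and $\chi$, the differential (4.6) becomes

$$
(\psi',\chi)\mapsto(\theta_\xi\psi',-\theta_\xi\chi)\,.
$$

The cohomology is two copies, one for fields and one for antifields, of $\ker\theta_\xi/{\rm im}\,\theta_\xi$. This space is the Duflo–Serganova reduction of $W$ [13]. Its Euler characteristic is that of $W$ itself:

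$$
{\rm DoF}={\rm tr}_W(-1)^h=\sum_{j=0}^k(-1)^j(j+1)\dim A_j\,.\tag{4.11}
$$

This is also the leading heat kernel coefficient of $L$, with ghosts weighted by $(-1)^h$.

## 5 Einstein Backgrounds

We need the decomposition of curvature tensors with values in $\mathfrak h$ [14]. They form a sum of inequivalent irreducible modules:

- a Weyl part $\mathcal K$, whose highest weight is twice the highest root of $\mathfrak s$ (the Bochner tensor in the Kähler case);
- in the three classical cases, the line spanned by $R_0=P-2\Sigma$, the curvature of $S^D$, $\mathbb{CP}^n$ or $\mathbb{HP}^n$;
- for $so(D)$ and $u(n)$, a trace-free Ricci part.

An Einstein metric has $R=C+\kappa R_0$, with $C\in\mathcal K$ and $\kappa$ constant. We set $\kappa=0$ in the exceptional cases.

The map $\mathcal O$ is linear and equivariant, and $e$ is $\mathfrak h$-invariant. So the tensors with $\mathcal O(R)\in\mathbb Ce$ form a submodule, and the first condition in (4.10) applies to each irreducible part separately. In particular, if $C$ is nonzero at a single point, then $\mathcal O$ must vanish on all of $\mathcal K$.

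### 5.1 Weyl Curvature

In every case, the $sl(2)$ subalgebra of the highest root of $\mathfrak s$ acts on $V_{\mathbb C}$ as two doublets plus singlets. Its raising operator and coroot can therefore be written as

$$
E=u\wedge v\,,\qquad H=u\wedge\bar u+v\wedge\bar v\,.
$$

Here $u,v,\bar u,\bar v$ are null weight vectors whose only nonzero products are $\langle u,\bar u\rangle=\langle v,\bar v\rangle=1$. We take $u$ to be a highest weight vector.

The module $\mathcal K$ is generated by $R_E(x,y)=\langle Ex,y\rangle E$, for which

$$
q(R_E)=E^2\,,\qquad \mathcal O(R_E)=eE^2-\theta_u\theta_vE\,.\tag{5.1}
$$

The operator $E$ commutes with $\theta_u,\theta_v,\bar\theta_u,\bar\theta_v$, and $N(u,v)=mE$. Also $E\bar v=u$ and $E\bar u=-v$. Hence

$$
[\bar\theta_v,\mathcal O(R_E)]=-(m+1)\theta_vE^2\,,\qquad [\theta_{\bar v},E^3]=-3\theta_uE^2\,.
$$

One more bracket gives

$$
\{\bar\theta_u,[\bar\theta_v,\mathcal O(R_E)]\}=m(m+1)E^3\,,\qquad
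\{\theta_{\bar u},[\theta_{\bar v},E^3]\}=-6\,\mathcal O(R_E)\,.
$$

Therefore

$$
\boxed{\ \mathcal O(\mathcal K)=0\iff E^3=0\ \text{ on }W\,.\ }\tag{5.2}
$$

This is the form that the bound "spin at most two" takes for general holonomy.

We next translate (5.2) into the labels $(U,k)$. Let $w$ be the highest weight vector of $U$, and define its *level* $\ell$ by $Hw=\ell w$. In the three classical cases $\ell$ equals $\lambda_1+\lambda_2$, $\lambda_1-\lambda_n$ and $\lambda_1$ respectively.

Let $\nu_u$ and $\nu_v$ be the eigenvalues of $N(u,\bar u)$ and $N(v,\bar v)$ on $w$. Since $M(H)=mH$,

$$
\nu_u+\nu_v=2k+m\ell>0\,.\tag{5.3}
$$

The operator $N(u,\bar v)$ is a positive root vector or zero, so it annihilates $w$. Furthermore $M(u,\bar v)v=(2-m)u$, because

$$
\Omega(u,\bar v,v,\bar u)=\Omega(u,v,\bar u,\bar v)=(m-1)\langle E\bar u,\bar v\rangle=1-m\,.
$$

It follows that

$$
\bar\theta_{\bar u}\bar\theta_{\bar v}\,\theta_u\theta_v\,w=-\nu_u(\nu_v+m-2)\,w\,.\tag{5.4}
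$$

There are three cases.

**Level $\ell=0$.** Here $EU=0$. So $\mathcal O(R_E)$ annihilates $U$, and by (4.4) it vanishes.

**Level $\ell\ge2$.** If $E^3=0$, the eigenvalues of $H$ on $W$ are at most two. This forces $\theta_uw=\theta_vw=0$, and hence $\nu_u=\nu_v=0$, contradicting (5.3).

**Level $\ell=1$.** Now $E^2U=0$, so the condition is $\theta_u\theta_vEU=0$. The space $EU$ is the top eigenspace of $H$. It is irreducible under the centralizer of $H$ in $\mathfrak h$, and that centralizer preserves the line spanned by $\theta_u\theta_v$. The condition therefore reduces to $\theta_u\theta_vw=0$.

This holds exactly when every $\bar\theta_y\bar\theta_z\theta_u\theta_vw$ vanishes. By counting $H$-weights, only $y,z\in{\rm span}(\bar u,\bar v)$ can contribute. By (5.4), the condition is $\nu_u(\nu_v+m-2)=0$. Its solutions with $\ell=1$ are:

$$
\begin{array}{c|c|c}
\mathfrak h&(\nu_u,\ \nu_v)&\text{solutions}\\ \hline
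so(D)&(k+\lambda_1,\ k+\lambda_2)&U=V,\ k=1\\
u(n)&(k+2\lambda_1-\tau,\ k-2\lambda_n+\tau)&\tau=2\lambda_1+k\ \text{ or }\ \tau=2\lambda_n-k\\
sp(n)\oplus sp(1)&(k+2\lambda_1-s,\ k+2\lambda_1+s)&s=k+2\\
\mathfrak g_2,\ spin(7)&\nu_u,\nu_v\ge k&\text{none}
\end{array}\tag{5.5}
$$

In the last row, $\nu_x=k+m(\lambda,{\rm wt}\,x)$. The weights of $u$ and $v$ pair non-negatively with every dominant weight, and $m>1$, so neither factor can vanish.

### 5.2 Scalar Curvature

We must also decide when $\mathcal O(R_0)=\mu_0e$ for a constant $\mu_0$. It suffices to apply this equation to a vector $w\in U$, now arbitrary, and then lower with $\bar\theta_z$. From (3.3),

$$
\bar\theta_z\,\mathcal O(R_0)w=\theta^bN(\varepsilon^a,z)R_{0\,ab}\,w+\tfrac12[N(\varepsilon^a,z),\theta^b]R_{0\,ab}\,w-\theta_z\,q(R_0)w\,.
$$

We use (3.1), the invariance of $R_0$, and the identity $(R_0\Omega)(x,y)=-\frac12\Omega(x,y,\varepsilon^a,\varepsilon^b)R_{0\,ab}$. They give

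$$
\begin{aligned}
\tfrac12[N(\varepsilon^a,z),\theta^b]R_{0\,ab}&=\theta^b\,(R_0\Omega-R_0)(z,\varepsilon_b)\,,\\
[N(\varepsilon^a,z),R_0(\varepsilon_a,y)]&=\big((2-D)R_0-2R_0\Omega\big)(z,y)\,.
\end{aligned}
$$

To an operator-valued bilinear form $X$, associate the endomorphism of $V\otimes U$

$$
\widehat X(z\otimes w)=\varepsilon^b\otimes X(z,\varepsilon_b)w\,,
$$

and let $\pi(z\otimes w)=\theta_zw$. On $U$ we have $N(x,y)+N(y,x)=2k\langle x,y\rangle$. The preceding equations then combine into

$$
\bar\theta_z\big(\mathcal O(R_0)-\mu_0e\big)w=\pi\Big[\Big(\widehat R_0\,(2k+2-D-\widehat N)-\widehat{R_0M}-q(R_0)+\mu_0\Big)(z\otimes w)\Big]\,.\tag{5.6}
$$

Since $\bar\theta_y\theta_xw=N(x,y)w$, the kernel of $\pi$ is the kernel of $\widehat N$.

All operators in (5.6) are scalars on each irreducible summand of $V\otimes U$, and $q(R_0)$ is a Casimir of $U$. The eigenvalues $\beta$ of $\widehat P$ and $\sigma$ of $\widehat\Sigma$ are differences of Casimirs, the conformal weights of [15]:

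$$
\begin{array}{c|c|c|c}
\mathfrak h&\beta\ \ (\lambda_i\to\lambda_i+1)&\beta\ \ (\lambda_i\to\lambda_i-1)&\sigma\\ \hline
so(D)&\lambda_i+1-i&i+1-D-\lambda_i&0\\
u(n)&2(\lambda_i+1-i)&2(i-n-\lambda_i)&\mp|\lambda|\\
sp(n)\oplus sp(1)&2(\lambda_i+1-i)&2(i-1-2n-\lambda_i)&-s\ \text{ or }\ s+2
\end{array}
$$

For $u(n)$, the upper sign goes with $\lambda_i\to\lambda_i+1$. The two quaternionic values of $\sigma$ belong to $s\to s+1$ and $s\to s-1$. For odd $D$ there may also be a summand with unchanged $\lambda$, for which $\beta=(1-D)/2$.

From (3.2), $P^2=mP$ and $\Sigma^2=-\frac D2\Sigma$. The product $P\Sigma=\Sigma P$ equals $2\Sigma$ in the Kähler case and zero in the quaternionic case. Thus $R_0M=mP+m'\Sigma$, with $m'=D-2$ and $m'=D$ respectively. On each summand, define

$$
\nu=k+\beta+\sigma\mp t\,,\qquad \alpha=(\beta-2\sigma)(2k+2-D-\nu)-m\beta-m'\sigma\,.\tag{5.7}
$$

The first is the eigenvalue of $\widehat N$. Equation (5.6) therefore shows that

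$$
\mathcal O(R_0)=\mu_0e\iff \alpha=q(R_0)|_U-\mu_0\ \text{ on every summand with }\nu\ne0\,.\tag{5.8}
$$

### 5.3 The Classification

It remains to check $Z=0$. Suppose the first condition in (4.10) holds on an Einstein manifold. Then $\mu=\kappa\mu_0$ is constant, and $\nabla^bR_{ab}=0$ by the contracted Bianchi identity. So $Z=-\theta^aq(\nabla_aC)$, which vanishes if $C\equiv0$.

If $C\not\equiv0$, then $\ell\le1$. In that case $q(R_E)=E^2$ annihilates $U$, and by equivariance so does $q(\mathcal K)$. Thus $Z$ annihilates $U$ and vanishes. Collecting our findings gives the main result.

> **Classification.** Let $\mathcal M$ be a connected Einstein manifold of dimension $D\ge5$, with holonomy algebra contained in $\mathfrak h$ and curvature $C+\kappa R_0$. Let $W$ be any multiplet. The sequence (4.5) is a complex for some potential $\mathcal V$ if and only if both of the following hold.
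>
> **(a)** Either $C\equiv0$, or $E^3=0$ on $W$. The latter means that $\ell=0$, or that $\ell=1$ and the labels appear in (5.5).
>
> **(b)** Either $\kappa=0$, or $\alpha$ takes a single value on the summands of $V\otimes U$ with $\nu\ne0$.
>
> The potential is then the real constant $\mu=\kappa\,(q(R_0)|_U-\alpha)$. The complex is elliptic, and the action $S=\frac12\int(\Phi,(\mathbf G+\mu)\Phi)$ is real and gauge invariant.

Condition (a) is necessary for non-Einstein metrics as well. For $so(D)$, it says that only forms and the graviton survive a nonzero Weyl tensor, whatever potential is added.

### 5.4 Examples

**Exceptional holonomy.** On a non-flat $G_2$ or $Spin(7)$ manifold, the admissible multiplets are exactly those with $U$ trivial. Since $W/eW$ is a quotient of $\Lambda V\otimes U$, their incoming complexes are quotients of the de Rham complex.

The adjoint multiplet has $k=2$ and gives

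$$
0\to\Lambda^0\to\Lambda^1\to\Lambda^2_{\mathfrak h}\xrightarrow{\ \mathbf G\ }\Lambda^2_{\mathfrak h}\to\Lambda^1\to\Lambda^0\to0\,.
$$

For a two-form $B\in\Lambda^2_{\mathfrak h}$ we have $\bar QB=\bar\theta_{\boldsymbol\delta B}$, and (3.3) yields $\mathbf GB=\Delta B-M(\mathbf d\boldsymbol\delta B)$. Up to normalization, the action and its gauge invariance are

$$
S=\int\Big(|\mathbf dB|^2-(m-1)\,|\boldsymbol\delta B|^2\Big)\,,\qquad B\to B+M(\mathbf dA)\,.
$$

For $G_2$, where $m-1=\frac12$, this is the quadratic Hitchin action quantized in [16]. The $Spin(7)$ theory has $m-1=\frac13$. Equation (4.11) gives three and eight degrees of freedom, respectively. Related first order complexes appear in [17].

**Quaternionic Kähler manifolds.** Take $\lambda=0$, so that (a) holds. Then $\beta=0$, and the two summands have $\nu=k-s$ and $\nu=k+s+2$. The second is absent when $s=0$. Their values of $\alpha$ differ by $4(s+1)(2n-k)$.

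For $\kappa\ne0$, such a multiplet therefore gives a complex exactly when

$$
s=0\,,\qquad s=k\,,\qquad\text{or}\qquad k=2n\,.
$$

The case $s=k$ has the field content of [4].

**Higher spins on space forms.** Now let $C=0$. For integers $p,r\ge1$, consider the labels

$$
\begin{array}{c|c|c|c}
\text{space}&U&k&\beta_1\\ \hline
S^D&\lambda=(r^p),\quad 2p<D&p&r\\
\mathbb{CP}^n&\lambda=(r^p,0,\dots,0,(-r)^p),\quad t=0,\quad 2p\le n&2p&2r\\
\mathbb{HP}^n&\lambda=(r^p),\quad s=0,\quad p\le n&2p&2r
\end{array}
$$

These multiplets are finite-dimensional. To see this, Young symmetrize a tensor of the defining representation of $\mathfrak g$ according to a rectangle of height $p$. Fill the first column with the basis vector of $h$-weight $-1$; in the quaternionic case, fill two columns with the two such vectors. Fill row $i$ of the remaining $r$ columns with the $i$th weight vector of $\mathfrak s$.

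This is the standard highest weight vector of a super Schur module [18], for a Borel subalgebra containing the $\bar\theta$'s. In the Kähler case, multiply it by the analogous vector for the dual representation, which has the opposite $t$. The vector generates a finite-dimensional module whose irreducible quotient has the stated labels.

In all three cases $\sigma=0$, and (5.7) becomes

$$
\nu=k+\beta\,,\qquad\alpha=\beta(\beta_0-\beta)\,,\qquad \beta_0=k+2-D-m\,.
$$

The table of Section 5.2 gives only the values $\beta\in\{\beta_1,\,-k,\,\beta_0-\beta_1\}$. The middle value has $\nu=0$, and the other two have the same $\alpha$. Thus (b) holds, and every one of these multiplets gives a detour complex, for either sign of $\kappa$.

The first row consists of the known rectangular fields [8]. As a check, $p=1$ gives $\mu=2\kappa\,r(D+r-2)$, which is the Fronsdal mass term for spin $r+1$.

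The other two rows contain arbitrarily high spins. For $p=1$, equation (5.4) shows that $\theta_u\theta_vw\neq0$ for the highest weight vector $w$ of $U$. This vector lies in $W_0$ and has $H$-weight $\ell+2$, so $f$ annihilates it and it is a singlet. The gauge field therefore includes a trace-free symmetric tensor of type $(r+1,r+1)$ on $\mathbb{CP}^n$. On $\mathbb{HP}^n$ it includes a symmetric $sp(n)$ tensor of rank $r+2$.

## 6 Conclusions

We have attached a candidate detour complex to every multiplet of the five holonomy superalgebras. It is a complex exactly when the worldline BRST charge is nilpotent, and then no freedom remains in the non-minimal potential. On Einstein manifolds, nilpotency reduces to two finite tests on the highest weight of the last gauge parameter. The Maxwell and flat higher spin theories of [1], the latter in Siegel–Zwiebach variables, are two extremes of this classification.

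Some limits of the result should be noted. The gauge transformations are minimally coupled and the multiplets are irreducible. The negative statements therefore do not exclude higher derivative couplings, or extra Stückelberg fields like those of [8]. For non-Einstein Riemannian and Kähler metrics the criterion (4.10) is exact, but we have not listed all its solutions. We have also left out first order fermionic equations and four dimensions, where the Weyl tensor is reducible.

A natural next step is the path integral quantization of these models. The gauge-fixed operator is always $\Delta+\mu$ on the bundle $W$, so the curvature dependence of their one-loop effective actions can be computed from a single heat kernel.
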